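# Concavity is enough: square-root regret for blind network revenue management

Claude

*Autonomous unpublished manuscript*

**Abstract.** A seller posts prices for $d$ products to $T$ unit-demand buyers, subject to resource constraints and without knowing the value distribution. The classical assumption is *regularity*: revenue is concave as a function of the demand vector. Without further smoothness and curvature, the best known regret was $\tilde O(T^{(d+1)/(d+2)})$. We obtain $\tilde O(\mathrm{poly}(d)\sqrt T)$, which is optimal in $T$, for any number of resources. For one product with $k$ units of stock, we obtain regret $O(\sqrt k\log^3 k)$ for every Myerson-regular distribution and every $T$. This answers a question of Babaioff, Dughmi, Kleinberg and Slivkins. One step of the proof resembles the "relative flatness" idea of Paes Leme, Sivan, Teng and Worah.

## 1. Problem and results

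### Model

Buyers $1,\dots,T$ have i.i.d. value vectors $v\in\mathbb R^d$, whose coordinates may be arbitrarily correlated. Facing prices $p\ge0$, a buyer chooses an option $i\in\{0,\dots,d\}$ maximizing $v_i-p_i$. Option $0$ is to buy nothing, with $v_0=p_0=0$. A buyer who is indifferent about buying buys. The seller observes only the choice, and may withhold products.

A sale of product $i$ consumes $A_{ji}\in[0,1]$ units of resource $j$. Each of the $m$ resources has stock $B\ge1$; unequal stocks reduce to this case by scaling rows of $A$. The number of sales is at most
$$k=\max\{\|x\|_1:\ x\ge0,\ Ax\le B\mathbf 1,\ \|x\|_1\le T\}\in[1,T].$$

An *outcome* is a pair $(p,q)$, where $q\in[0,1]^d$ is the vector of purchase probabilities at $p$ under some, possibly randomized, breaking of all ties. The benchmark is the fluid optimum
$$\mathrm{OPT}=T\cdot\sup\{\mathbb E\langle p,q\rangle:\ A\,\mathbb Eq\le (B/T)\mathbf 1\},$$
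taken over distributions on outcomes. It bounds the expected revenue of every policy, even one that knows the distribution [10]. *Regret* is $\mathrm{OPT}$ minus expected revenue.

The instance is **regular** if the set
$$\mathcal R=\{(q,r):\ r\le\langle p,q\rangle\text{ for some outcome }(p,q)\}$$
is convex. This is the concavity assumption of Gallego and van Ryzin [10]. For $d=1$ it is Myerson's regularity, that is, concavity of revenue in quantile space. It also holds when each buyer wants a single product and has a regular value for it, and when $v=\theta s$ for a fixed quality vector $s\ge0$ and a regular scalar $\theta\ge 0$.

The instance is **$L$-Lipschitz**, for $L\ge1$, if all values are below $1$, ties have probability zero at every price vector, and the demand map $D$ satisfies $\|D(p)-D(p')\|_\infty\le L\|p-p'\|_\infty$.

### Best previous bounds

Besbes and Zeevi [5] introduced the multi-product problem as *blind network revenue management*. For $B=\Theta(T)$, the following bounds are known.

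| Assumptions | Regret |
|---|---|
| Lipschitz demand, concave revenue | $\tilde O(T^{(d+2)/(d+3)})$ [5] |
| Lipschitz demand | $\tilde O(T^{(d+1)/(d+2)})$ [3; 18, §10.4.3] |
| Infinitely smooth, strongly concave | $O(T^{1/2+\varepsilon})$ [7] |
| Bounded second derivatives, strongly concave | $\tilde O(d^{3.5}\sqrt T)$ [12], $\tilde O(d^{3.25}\sqrt T)$ [13], $\tilde O(d^{2.25}\sqrt T)$ [6] |

The last row hides factors depending on smoothness, curvature and conditioning. It does not apply if revenue has a kink or a flat piece. In [13] the matrix $A$ must also have full row rank, and the case $m>d$ is left open.

For one product with $k$ units, Babaioff, Dughmi, Kleinberg and Slivkins [2] proved three bounds:

- $O((k\log T)^{2/3})$ for regular distributions;
- $O(k^{3/4}\mathrm{polylog}\,k)$ for monotone-hazard-rate (MHR) distributions;
- $O(c_F\sqrt k\log T)$ when $k/T\le s_F$, where $c_F$ and $s_F$ depend on the distribution $F$.

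They asked whether the $\sqrt k$ rate extends to all regular distributions [2, §8]. Square-root regret was also known for smooth, strongly concave revenue with $k=\Theta(T)$ [19], and for regular distributions with unlimited supply [17].

We read "regular" in Myerson's sense. Both [2] and [18] write the condition as concavity of revenue in the *price*, and [18] reports a square-root rate under it. However, [2] also states that the class contains all MHR distributions. That is true of Myerson's condition and false of concavity in price.

### New results

All constants in $O(\cdot)$ below are absolute.

**Theorem 1.** There is a deterministic policy, given only $T$, $A$ and $B$, whose regret on every regular $L$-Lipschitz instance is
$$O\!\left(\log^3(3dLT)\Big(d^{11}\sqrt k+d^{5}\,\frac{\mathrm{OPT}}{\sqrt B}\Big)\right).$$
In particular, the regret is $\tilde O(d^{11}\sqrt T)$ when $B=\Omega(T)$.

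**Theorem 2.** There is a randomized policy that achieves the same bound, with $L$ replaced by $1$, on every regular instance with values in $[0,1]^d$. No continuity is needed.

**Theorem 3.** For one product with $k\le T$ units, there is a policy with regret $O(\sqrt k\log^3(3k))$ for every regular distribution on $[0,1]$.

For one product, $\mathrm{OPT}$ also bounds the revenue of the optimal offline auction [20], which is the benchmark of [2]. Regret $\Omega(\sqrt k)$ is unavoidable already for $d=1$, $k=T$ and MHR values [15, 17]. So the square-root rate is optimal in all three theorems, up to logarithms.

We do not claim that the power of $d$ is optimal. On smooth, strongly concave instances, [6, 12, 13] have smaller powers. Those papers also allow demand maps that do not come from unit-demand buyers.

### Method and credit

Paes Leme, Sivan, Teng and Worah [15] find a monopoly price without learning the distribution. Regularity gives concavity in quantile space, which a seller cannot query directly. Their *relative flatness* lemma makes it usable anyway: a few price probes either expose a region to discard, or certify that no peak is hidden between them.

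We face the same obstacle for many products, and obtain a similar dichotomy by probing *plans*. A plan specifies sales rates and a revenue rate. We test it with a descending auction that posts only prices at which the planned sales would earn the planned revenue. While sales follow the plan, the test earns what the plan promises. Once they visibly deviate, we have learned something and move on. This controls both lost revenue and resource use.

Several ingredients come from earlier work:

- Optimizing over demands with an inner price search appears in [12, 16].
- The squared-deficit potential in Section 4 comes from market-equilibrium algorithms [4, 8].
- The cone construction in Section 5 adapts Nemirovski and Yudin [14]; see also [1] and [11, §4.3].

We prove the versions we need.

## 2. Plans

Through Section 6 the instance is $L$-Lipschitz and prices lie in $[0,1]^d$. A product priced at $1$ never sells. Put
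$$\mu=k/T,\qquad \Lambda=\ln(3dLT),\qquad D_S=\sum_{i\in S}D_i .$$

**Lemma 4.**

(a) If $p'\ge p$ on $S$ and $p'\le p$ off $S$, then $D_S(p')\le D_S(p)$.

(b) Lowering all prices in $S$ by the same amount weakly increases $D_i$ for each $i\in S$. It weakly decreases the probability of every other option, including option $0$.

*Proof.* (a) A buyer who chooses $i\in S$ at $p'$ still prefers $i$ to every option outside $S$ at $p$. (b) Comparisons within $S$ and within its complement are unchanged. Comparisons between the two move in favor of $S$. ∎

A *plan* is a vector $z=(z_0,\dots,z_d)\in\mathbb R^{d+1}$. Its revenue is $\Sigma z=\sum_{i=0}^dz_i$, and its sales target is $z^+=(\max(z_i,0))_{i=1}^d$. The price vector $p$ realizes the plan
$$z(p)=\big(-\langle\mathbf 1-p,D(p)\rangle,\ D(p)\big),\qquad \Sigma z(p)=\langle p,D(p)\rangle .$$
Define
$$K_0=\{z: z\le z(p)\text{ for some }p\},\qquad K=\operatorname{conv}K_0,$$
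$$F=\{z: Az^+\le (B/T)\mathbf 1,\ \|z^+\|_1\le\mu\},\qquad M=K\cap F.$$

Call the instance *$\beta$-regular* if $K-\beta\mathbf 1\subseteq K_0$. The set $K_0$ is the downward closure of a linear image of $\mathcal R$, so regular instances are $0$-regular. We prove the following stronger form of Theorem 1.

**Theorem 1′.** For known $\beta\ge0$, Theorem 1 holds for $\beta$-regular instances with an additional regret term $O(d^7\beta T)$.

The set $M$ is closed, convex and downward closed, and it contains $0$. Each $z\in M$ has $z_0\le0$ and $\|z^+\|_1\le1$. Hence $\Sigma z\ge0$ implies $\|z\|_1\le2$, and $r^*=\max_{z\in M}\Sigma z$ is attained. Every feasible mixture of outcomes gives a point of $M$, so
$$\mathrm{OPT}/T\le r^*\le\mu\le 1.$$

On the hyperplane $\mathbf 1^\perp\cong\mathbb R^d$, define
$$f(y)=\max\{t: y+t\mathbf 1\in M\}.$$
Convexity of $M$ makes $f$ concave. Downward closure makes it $1$-Lipschitz in $\ell_\infty$, and hence in the Euclidean norm $\|\cdot\|$. Its maximum is $f^*=r^*/(d+1)$, attained at the projection $y^*$ of an optimal plan. Thus $\|y^*\|\le2$.

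## 3. One experiment

Set
$$\ell=\ln(3dT^3),\qquad \gamma=\frac1{100d},\qquad W(n)=2\sqrt{n\mu\ell}+3\ell+\beta n .$$
An *experiment* takes a price vector $p$, a target $q\in[0,\mu]^d$ and a tolerance $\delta>0$. It estimates the *deficit* $x=q-D(p)$.

Post $p$ repeatedly. After $n$ buyers, let $Y_i$ be the number of sales of product $i$, and put $\hat x=q-Y/n$.

1. If $\sqrt{Y_i}>\sqrt{nq_i}+\sqrt\ell$ for some $i$, return OVER.
2. Otherwise, if $W(n)\le\gamma n\max(\|\hat x\|_\infty,\delta)$, return $\hat x$.
3. Otherwise, continue.

Let $\mathcal G$ be the event that $|\sqrt{Y_i}-\sqrt{nD_i(p)}|\le\sqrt\ell$ for every $i$ and $n$ in every experiment.

**Lemma 5.** We have $\Pr[\mathcal G]\ge1-1/T$. On $\mathcal G$, the answer OVER implies that some $x_i<0$, and a returned vector satisfies
$$\|\hat x-x\|_\infty\le\gamma\max(\|\hat x\|_\infty,\delta).\tag{1}$$

*Proof.* By Chernoff's bound, either tail at $y$ of a binomial variable with mean $\lambda$ has probability at most
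$$e^{-(y\ln(y/\lambda)-y+\lambda)}\le e^{-(\sqrt y-\sqrt\lambda)^2}.$$
Apply this to each experiment, conditionally on its past. There are at most $T$ experiments, each of length at most $T$. So $\mathcal G$ fails with probability at most $2dT^2e^{-\ell}\le1/T$.

The claim about OVER is immediate from the definition of $\mathcal G$. If rule 1 does not fire, then
$$|Y_i-nD_i(p)|\le\sqrt\ell\,(2\sqrt{Y_i}+\sqrt\ell)\le2\sqrt{nq_i\ell}+3\ell\le W(n).$$
Rule 2 now gives (1). ∎

Through Section 6 we work on $\mathcal G$. If the procedures below fail to name a next price, which is possible only off $\mathcal G$, the policy stops selling.

## 4. Testing a plan

**Lemma 6.** For every plan $z$ and every $\delta\ge1/T$, a procedure $\mathrm{Test}(z,\delta)$ runs $O(d^3\Lambda^2)$ experiments and answers YES or NO, with these guarantees.

(a) YES implies $z-2\delta\mathbf 1\in M$. NO implies $z+\beta\mathbf 1\notin M$.

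(b) Experiments are run only if $z\in F$. Each has target $q=z^+$, tolerance $\delta$, and prices satisfying $\langle p,q\rangle\ge\Sigma z$.

(c) YES is possible only if $\delta\ge100(\beta+1/T)$.

**The procedure.** If $z\notin F$ or $z_0>0$, answer NO. Otherwise put $q=z^+$ and $x(p)=q-D(p)$. Call $p\in[0,1]^d$ *admissible* if $\langle\mathbf 1-p,q\rangle\le-z_0$. Start at $p=\mathbf 1$ and repeat the following steps.

1. Run an experiment at $p$, obtaining $\hat x$. Let $\rho=\|\hat x\|_\infty$. If $\rho\le\delta$, answer YES.
2. Put $g=\rho/d$. Choose an open interval $(\theta,\theta+g)\subseteq[0,\rho]$ containing no coordinate of $\hat x$. Let $S=\{i:\hat x_i\ge\theta+g\}$. Let $p(t)=p-t\mathbf 1_S$, and let $\bar t$ be the largest $t$ for which $p(t)$ is admissible.
3. To *probe* $t$, run an experiment at $p(t)$. If it returns $\hat x'$, put $\hat\psi=\|\hat x'-\hat x\|_\infty$. If it returns OVER, put $\hat\psi=\infty$. The probe is *low* if $\hat\psi<g/8$, *high* if $\hat\psi>g/4$, and *good* otherwise.
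4. Probe $\bar t$. If it is low, answer NO. If it is high, bisect $[0,\bar t]$ until a probe is good; low probes replace the left endpoint and high probes replace the right. Replace $p$ by $p(t)$ for the good probe $t$.

*Proof.* All posted prices are admissible, so $\langle p,q\rangle\ge\|q\|_1+z_0\ge\Sigma z$. This proves (b). A YES requires $W(n)\le\gamma n\delta$ for some $n\le T$, which proves (c).

*The invariant.* Call $p$ *safe* if, for every $i$, either $p_i=1$ or $x_i(p)>0$. Safety implies $x(p)\ge0$. The starting point is safe.

Suppose an iteration starts at a safe $p$, and write $x=x(p)$. By Lemma 5, step 1 does not return OVER. If $\rho>\delta$, the error in $\hat x$ is at most $\gamma\rho=g/100$. Since $x\ge0$, it follows that $\max_i\hat x_i=\rho$. The other coordinates cut $[0,\rho]$ into at most $d$ pieces, so $\theta$ exists and $S\ne\emptyset$. Moreover,
$$x_i\ge\theta+0.99g\quad(i\in S),\qquad x_j\le\theta+0.01g\quad(j\notin S).\tag{2}$$

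Let $\psi(t)=\|x(p(t))-x\|_\infty$. This function is $L$-Lipschitz and $\psi(0)=0$. If a probe returns a vector, (1) gives
$$|\hat\psi-\psi|\le\gamma\rho+\gamma(\rho+\hat\psi)\le 0.02g+0.01\hat\psi .$$
If it returns OVER, some deficit is negative. By Lemma 4(b) that coordinate lies in $S$, so $\psi\ge0.99g$. Therefore
$$\text{low}\Rightarrow\psi\le0.15g,\qquad \text{good}\Rightarrow0.1g\le\psi\le0.3g,\qquad \text{high}\Rightarrow\psi\ge0.2g.\tag{3}$$
At a low or good probe, deficits in $S$ remain positive by (2) and (3). Off $S$, prices are unchanged and deficits do not decrease. So that probe's price vector is safe.

*Number of experiments.* By (3), the bisection interval always has length at least $0.05g/L\ge0.05/(dLT)$. Since $\bar t\le1$, an iteration uses $O(\Lambda)$ experiments.

Consider a move to a good probe. By Lemma 4(b), deficits in $S$ fall by amounts $a_i\ge0$, the other deficits rise by amounts $b_j\ge0$, and $\sum b_j\le\phi:=\sum a_i$. By (3), each of these amounts is at most $0.3g$, and $\phi\ge\psi\ge0.1g$. By (2), the potential $\|x\|^2$ falls by
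$$\sum_{i\in S}a_i(2x_i-a_i)-\sum_{j\notin S}b_j(2x_j+b_j)\ \ge\ \phi(2\theta+1.68g)-\phi(2\theta+0.32g)\ \ge\ 0.1g^2 .$$
Since $\|x\|^2\le d(1.01\rho)^2=1.01^2d^3g^2$, this is at least a $1/(11d^3)$ fraction of the potential. The potential starts at most $1$, and is at least $(0.99/T)^2$ whenever a move is made. So there are $O(d^3\Lambda)$ iterations.

*Correctness of YES.* By (1), $0\le x\le2\delta\mathbf 1$. Thus $D_i(p)\ge z_i-2\delta$ for $i\ge1$. Also $D(p)\le q$, so $z_0(p)\ge-\langle\mathbf 1-p,q\rangle\ge z_0$. Hence $z-2\delta\mathbf 1\in K_0\cap F$.

*Correctness of NO.* By $\beta$-regularity and downward closure, it suffices to show $z\notin K_0\cap F$. This is clear for the initial NO.

In the remaining case, $\bar p=p(\bar t)$ is safe and has positive deficits on $S$. Suppose that $z\le z(p')$ for some $p'$. Then $D(p')\ge q$. Let
$$S'=\{i: x_i(\bar p)>0,\ p'_i\ge\bar p_i\}.$$
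By safety, $p'\le\bar p$ off $S'$. If $S'$ were nonempty, Lemma 4(a) would give $D_{S'}(p')\le D_{S'}(\bar p)<\sum_{i\in S'}q_i$, a contradiction.

So $p'\le\bar p$, with strict inequality on $S$. In particular, $\bar p_i>0$ on $S$. Since $q_i>0$ on $S$, we also have
$$\langle\mathbf 1-\bar p,q\rangle<\langle\mathbf 1-p',q\rangle\le\langle\mathbf 1-p',D(p')\rangle\le-z_0 .$$
Thus $\bar t$ could be increased, contradicting its definition. ∎

## 5. Flat or cut

The next lemma is a flatness dichotomy for convex functions. It needs only *relative* accuracy, which will make poor plans cheap to test. Set
$$\alpha=\frac1{8d},\qquad \kappa=\frac{\alpha}{20\sqrt d},\qquad \nu=\frac1{1024d^3},\qquad \eta=\frac{\nu\kappa}4=\Theta(d^{-9/2}).$$

**Lemma 7.** Let $\varepsilon\in[1/T,1]$ be known. Let $h:\mathbb R^d\to\mathbb R$ be convex and $1$-Lipschitz, with minimum $h^*\in[\varepsilon,2\varepsilon]$ attained at some $y^*$ with $\|y^*\|\le2$. Suppose that queries $(y,s)$ with $s\ge\varepsilon$ are answered so that
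$$\text{YES}\Rightarrow h(y)\le(1+\eta)s,\qquad \text{NO}\Rightarrow h(y)>(1-\eta)s .$$
Then $O(d^6\Lambda^2)$ queries suffice to find $\hat h\in[h^*,\tfrac54h^*]$. Moreover, some query with $s\le\hat h$ is answered YES.

*Proof.* We maintain an ellipsoid containing $y^*$, starting from the ball of radius $3$ about the origin. We run at most $N=\lceil11d^2\ln(24/\varepsilon)\rceil+1$ iterations. Step 5 multiplies the longest semi-axis by at most $e^{1/(4d^2)}$, and moves the center by at most that semi-axis. Hence all semi-axes and centers have size at most $e^{O(\Lambda)}$.

**Step 1: evaluate the center $c$.** We know $h(c)\le4+\|c\|$. Consider the levels $s_j=\varepsilon(1+\eta)^j$, for $j\ge0$, up to the first with $(1-\eta)s_j\ge4+\|c\|$. The last level must be answered YES.

Bisection finds, in $O(\Lambda)$ queries, an index $j$ answered YES such that either $j=0$ or $j-1$ was answered NO. Then $u=(1+\eta)s_j$ satisfies
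$$h(c)\le u\le\frac{(1+\eta)^2}{1-\eta}h(c)\le(1+4\eta)h(c).$$
The final output $\hat h$ is the smallest $u$ found in any iteration.

Now change coordinates so that the ellipsoid is the unit ball and $c=0$. All remaining queries in this iteration use the level $s=(1+\kappa)u$.

**Step 2: test for flatness.** Query the $2d$ points $\pm\alpha e_i$. Suppose all answers are YES. Then
$$h\le(1+\eta)s\le(1+2\kappa)h(0)$$
on their convex hull, which contains the ball of radius $\alpha/\sqrt d=20\kappa$. Convexity on the segment from $-20\kappa y^*$ to $y^*$ gives
$$(1+20\kappa)h(0)\le(1+2\kappa)h(0)+20\kappa h^* .$$
Thus $h^*\ge0.9h(0)$, so $u\le\frac54h^*$, and we stop.

**Step 3: otherwise, walk inward.** Let $w$ be a point answered NO. Query the points
$$(1-\nu)w\qquad\text{and}\qquad(1-\nu)w\pm\sqrt\nu\,\|w\|\,e'_j,$$
where the $e'_j$ form an orthonormal basis of $w^\perp$. If one is answered NO, make it the new $w$ and repeat.

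Each move multiplies $\|w\|^2$ by at most $1-\nu+\nu^2\le1-\nu/2$. Every point answered NO satisfies
$$h(w)>(1-\eta)s\ge h(0)+\kappa\varepsilon/2.$$
The Lipschitz property and the bound on the semi-axes then give $\|w\|\ge e^{-O(\Lambda)}$. So after $O(\Lambda/\nu)$ moves, and $O(d^4\Lambda)$ queries, all the points queried around the current $w$ are answered YES. We still have $\|w\|\le\alpha$.

**Step 4: cut.** Rotate so that $w$ lies on the positive first axis. The convex hull of the last queried points contains the disc
$$\{(1-\nu)w+b:\ b\perp w,\ \|b\|\le\sqrt{\nu/d}\,\|w\|\}.$$
Let $\Delta$ be this disc scaled by $1-\nu$ about the origin. Since $h(0)\le u$ and $s-u\ge\kappa s/2$, on $\Delta$ we have
$$h\le(1-\nu)(1+\eta)s+\nu u\le(1+\eta)s-\nu(s-u)\le(1-\eta)s<h(w).$$

Take any $y$ with $\|y\|\le1$ and $y_1>2\alpha$. The line from $y$ through $w$ meets the hyperplane of $\Delta$ at $w'=w+\lambda(w-y)$, where
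$$0<\lambda=\frac{(1-(1-\nu)^2)\|w\|}{y_1-\|w\|}\le\frac{2\nu\|w\|}{\alpha}=\tfrac12\sqrt{\nu/d}\,\|w\| .$$
The component of $w'$ orthogonal to $w$ has norm at most $\lambda$, so $w'\in\Delta$. Since $w$ lies between $w'$ and $y$, convexity gives $h(y)>h(w)>h(0)$. Discarding $\{y_1>2\alpha\}$ therefore removes only points worse than the center.

**Step 5: update the ellipsoid.** The remaining points satisfy $(y_1+1)(y_1-2\alpha)\le0$. Add $1/d$ times this inequality to $\|y\|^2\le1$ and complete the square:
$$\Big(1+\frac1d\Big)\Big(y_1+\frac{1-2\alpha}{2(d+1)}\Big)^2+\sum_{i\ge2}y_i^2\le1+\frac1{2d^2}.$$
This is the new ellipsoid. In the current coordinates its semi-axes are at most $e^{1/(4d^2)}$. Its volume relative to the old one is
$$\Big(1+\frac1{2d^2}\Big)^{d/2}\Big(1+\frac1d\Big)^{-1/2}\le e^{-1/(11d)}.$$

**Termination.** Suppose we never stop in step 2. After $N$ iterations the volume is below that of a ball of radius $\varepsilon/8$. So some point within $\varepsilon/8$ of $y^*$ was discarded. The center of that iteration had $h(c)\le h^*+\varepsilon/8\le\frac98h^*$, and hence $u\le\frac54h^*$. The total number of queries is $O(Nd^4\Lambda)=O(d^6\Lambda^2)$. ∎

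## 6. The policy and its regret

We now prove Theorem 1′. If $\eta<2(\beta+1/T)$, the claimed bound exceeds $T$ for a suitable absolute constant. So assume $\eta\ge2(\beta+1/T)$.

**Policy.** Start with $U=2$ and $\varepsilon=1$, and repeat the following phase.

1. Run Lemma 7 on $h=U-f$. Answer each query $(y,s)$ by $\mathrm{Test}\big(y+(U-s)\mathbf 1,\ \eta s/2\big)$.
2. Set $U\leftarrow U-\hat h+\varepsilon$, and then $\varepsilon\leftarrow\varepsilon/2$.

Stop selling after $T$ buyers, or as soon as some resource has less than one unit left. Let $\tau$ be the number of buyers served.

### The phases are correct

We claim that every phase starts with
$$U-f^*\in[\varepsilon,2\varepsilon]\qquad\text{and}\qquad\eta\varepsilon\ge2(\beta+1/T).\tag{4}$$
This holds initially, since $f^*\in[0,1]$.

Given (4), each test has $\delta=\eta s/2\ge1/T$. By Lemma 6(a), YES implies $h(y)\le s+2\delta=(1+\eta)s$, and NO implies $h(y)>s-\beta\ge(1-\eta)s$. So Lemma 7 applies.

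If the phase finishes, then $0\le\hat h-h^*\le\varepsilon/2$. The new value of $U-f^*$ is $h^*-\hat h+\varepsilon\in[\varepsilon/2,\varepsilon]$. Also, some query with $s\le\frac52\varepsilon$ was answered YES, so Lemma 6(c) gives $\eta\varepsilon\ge80(\beta+1/T)$. Thus (4) holds for the next phase.

By (4) there are $O(\Lambda)$ phases. The number $J$ of experiments is therefore $O(d^9\Lambda^5)$. Fix a deterministic bound $G=O(d^9\Lambda^6)$ with $J\ell\le G$. The lengths $n_1,\dots,n_J$ of the experiments sum to $\tau\le T$, so
$$\sum_j\sqrt{n_j}\le\sqrt{JT}.\tag{5}$$
We may assume $G\le k$, since otherwise the regret is at most $\mathrm{OPT}\le k\le\sqrt{Gk}$.

### Revenue

Since $U\ge f^*$, Lemma 6(b) shows that every experiment has
$$\langle p,q\rangle\ge(d+1)(U-s)\ge r^*-4d\delta/\eta .$$
Consider an experiment of length $n\ge2$, whether completed or interrupted. It did not stop after $n-1$ buyers, so at that moment
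$$(n-1)\max(\|\hat x\|_\infty,\delta)\le W(n)/\gamma.$$
Its revenue at that moment was $(n-1)\langle p,q-\hat x\rangle$. Hence its total revenue is at least
$$nr^*-1-\frac{5d}{\gamma\eta}W(n).$$
This bound is trivially true for $n=1$ as well.

Sum over experiments, using (5) and $d/(\gamma\eta)=O(d^{13/2})$:
$$\text{Revenue}\ \ge\ \frac\tau T\,\mathrm{OPT}-O\big(d^{13/2}(\sqrt{Gk}+\beta T)\big).\tag{6}$$

### Resources

Rule 1 did not fire before the last buyer of an experiment. So an experiment of length $n$ has
$$Y_i\le nq_i+2\sqrt{nq_i\ell}+2\ell.$$
For each resource $j$, Lemma 6(b) gives $(Aq)_j\le B/T$. Since $A_{ji}\le1$, Cauchy–Schwarz gives $\sum_iA_{ji}\sqrt{q_i}\le\sqrt{dB/T}$. By (5), the total use of the resource is at most
$$\tau B/T+2\sqrt{dGB}+2dG .$$
If $\tau<T$, this quantity exceeds $B-1$. Therefore
$$1-\frac\tau T\le\min\Big\{1,\ \frac{1+2\sqrt{dGB}+2dG}{B}\Big\}\le5\sqrt{\frac{dG}B}.\tag{7}$$

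Combining (6) and (7), the loss on $\mathcal G$ is
$$O\big(d^{11}\Lambda^3\sqrt k+d^5\Lambda^3\,\mathrm{OPT}/\sqrt B+d^7\beta T\big).$$
The complement of $\mathcal G$ contributes at most $\mathrm{OPT}/T\le1$. This proves Theorems 1′ and 1. ∎

## 7. Removing continuity: proof of Theorem 2

Rescale so that $v\in[0,\frac12]^d$, and put $\sigma=1/(4T)$. We simulate buyers with values $\tilde v=v+\xi$, where the seller draws $\xi$ uniformly from $[0,\sigma]^d$, afresh for each buyer. The simulated instance is $(d/\sigma)$-Lipschitz. Denote its demand by $\tilde D$.

To offer $p$ to a simulated buyer, post $p-\xi+c\mathbf 1$, where $c\ge0$ is the least number making all prices nonnegative. If $c=0$, the real and simulated buyers have the same utilities. If $c>0$, some product is free, so both buyers buy, and they rank the products identically. In both cases their choices agree almost surely. The real payment is at least the simulated payment minus $\sigma$.

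**Claim.** For every real outcome $(p',q')$ there is $p\in[0,1]^d$ with
$$\tilde D(p)=(1-\sigma)q',\qquad \langle p,\tilde D(p)\rangle\ge\langle p',q'\rangle-(d+1)\sigma .$$

*Proof.* Let $q=(1-\sigma)q'$, with support $I$. Fix $p_i=1$ off $I$. Over the remaining coordinates in $[0,1]$, minimize the differentiable convex function
$$\mathbb E\max\{0,\ \max_i(\tilde v_i-p_i)\}+\langle p,q\rangle .$$
Its $i$-th partial derivative is $q_i-\tilde D_i(p)$, which is positive at $p_i=1$ for $i\in I$. So at a minimizer $\tilde D_i(p)\le q_i$, with equality unless $p_i=0$. A zero price would make every simulated buyer buy, which is impossible because $\|q\|_1<1$. Thus $\tilde D(p)=q$.

Put $\Delta_i=p'_i-p_i$ for $i\in I$, and $\Delta_0=0$. Suppose some $\Delta_i>d\sigma$. Then there is a nonempty $S\subseteq I$ with $\Delta_i>\Delta_j+\sigma$ for all $i\in S$ and $j\in(I\cup\{0\})\setminus S$. If $i\in S$ is a best option for $v$ at $p'$, then for every such $j$,
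$$\tilde v_i-p_i\ \ge\ v_i-p'_i+\Delta_i\ >\ v_j-p'_j+\Delta_j+\sigma\ \ge\ \tilde v_j-p_j .$$
So the simulated buyer buys in $S$. Hence $\tilde D_S(p)\ge\sum_{i\in S}q'_i>\sum_{i\in S}q_i$, a contradiction. Therefore $p_i\ge p_i'-d\sigma$ on $I$, which gives the revenue bound. ∎

Now take any mixture of simulated outcomes, with mean demand $q'$ and mean revenue $r$. It is also a mixture of real outcomes with revenue at least $r-\sigma$. By regularity, $(q',r-\sigma)\in\mathcal R$. The Claim then supplies a single simulated outcome with demand $(1-\sigma)q'$ and revenue at least $r-(d+2)\sigma$. So the simulated instance is $\beta$-regular with $\beta=(d+2)\sigma$.

The simulation and the Claim also show that the two fluid optima differ by at most $(d+1)\sigma T=O(d)$. Apply Theorem 1′ with $L=4dT$ and $\beta T=O(d)$. The simulation loses at most $\sigma T\le1$ more in payments. ∎

## 8. One product: proof of Theorem 3

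Here $A=1$, $B=k$ and $\mathrm{OPT}\le k$. Theorem 2 gives regret $O(\sqrt k\log^3(3T))$, which suffices when $T\le2k^2$.

Otherwise, form groups of $b=\lfloor T/k^2\rfloor$ consecutive buyers. There are $T'=\lfloor T/b\rfloor\in[k^2,2k^2]$ complete groups. Offer one price to the members of a group until someone accepts, and skip the rest of that group. A group then acts as one buyer whose value is the maximum of $b$ independent values.

*The grouped instance is regular.* Let $Q(p)=\Pr[v\ge p]$. The set $\mathcal R$ is the hypograph of a nonnegative function on $[0,1]$, and
$$\mathcal R\cap\{r\ge0\}=\{t(1,p):\ p\ge0,\ 0\le t\le Q(p)\}.$$
The gauge of this set at $(1,p)$ is $1/Q(p)$. So regularity is equivalent to convexity of the extended-valued function $1/Q$, a known characterization [9].

Grouping replaces $1/Q$ by $\chi(1/Q)$, where $\chi(u)=1/(1-(1-1/u)^b)$. Writing $x=1-1/u$, we have
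$$\chi'(u)=b\Big(\sum_{j=0}^{b-1}x^{\,j-(b-1)/2}\Big)^{-2}.$$
Pairing opposite powers shows that the sum is nonincreasing for $x\in(0,1]$. So $\chi$ is increasing and convex, and $\chi(1/Q)$ is convex.

*Grouping costs at most $2$.* By regularity, the original fluid optimum is a supremum over single outcomes $(p,q)$ with $q\le k/T$. Such an outcome gives a grouped outcome at the same price, with
$$q'=1-(1-q)^b\in[\,bq(1-bq),\ bq\,].$$
It is feasible, because $T'q'\le Tq\le k$. Since $bq\le1/k$ and $T'b\ge T(1-1/k^2)$, its revenue satisfies
$$T'pq'\ge Tpq(1-2/k)\ge Tpq-2.$$

Applying Theorem 2 to the $T'\le2k^2$ groups gives regret $O(\sqrt k\log^3(3k))$. ∎
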